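\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\kb}{\overline{k}}
\newcommand{\wt}{\widetilde}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\claim}[1]{\par\medskip\noindent{\it Claim #1.\/}\ }
\newcommand{\proofof}[1]{\par\smallskip\noindent{\it Proof of Claim #1\/}:\ }

\newtheorem{thm}{Theorem}
\newtheorem*{thmM}{Theorem M}

\begin{document}

\title{A short proof of the pro-$p$ birational Hom-theorem of Corry and Pop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Corry and Pop showed that over a sub-$p$-adic field, open homomorphisms
between the geometrically pro-$p$ Galois groups of function fields come
from field embeddings. We deduce their theorem from Mochizuki's result
for the rational function field by defining the embedding directly, one
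element at a time. The deduction uses only elementary field
theory.\footnote{{\it 2020 Mathematics Subject Classification.} Primary
12F10, 14G32; Secondary 11S20, 14H30.}
\end{abstract}

\section{Introduction}
\subsection{Birational anabelian geometry}

Among the predictions in Grothendieck's 1983 letter to Faltings \cite{G}
is that embeddings of function fields over an arithmetic base can be read
off from open homomorphisms of their Galois groups. Mochizuki \cite{M}
proved this over every sub-$p$-adic field by means of $p$-adic Hodge
theory. When the field to be embedded has transcendence degree one, he
needs only the maximal pro-$p$ quotients of the geometric Galois groups
\cite[Theorem~16.5]{M}. In higher transcendence degree, his argument
needs the full Galois groups \cite[Corollary~17.1]{M}.

Corry and Pop \cite{CP} derived the pro-$p$ statement in every
transcendence degree from Mochizuki's one-variable theorem. Their method,
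familiar from birational anabelian geometry over algebraically closed
fields \cite{P}, is to recover first the projective space
$K^\times/k^\times$ and then the field $K$, through the Fundamental
Theorem of projective geometry. This note gives a more direct derivation.

\subsection{Statement of the Theorem}

By a function field we mean a finitely generated field extension. We
shall use several times the standard fact that
\begin{equation}\tag{$*$}
\text{every subextension of a function field is a function field.}
\end{equation}

Let $p$ be a prime and $k$ a sub-$p$-adic field, that is, a field which
embeds in a function field over $\mathbb Q_p$. Choose an algebraic
closure $\kb$ and put $G_k=\Gal(\kb|k)$. For a regular function field
$K|k$, choose a maximal pro-$p$ Galois extension $\wt K$ of $K\kb$. The
field $\wt K$ is Galois over $K$ and has no proper pro-$p$ Galois
extension. In particular, each of its elements is a $p$-th power. The
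group $\Pi_K=\Gal(\wt K|K)$ surjects onto $G_k$ with kernel
$\Delta_K=\Gal(\wt K|K\kb)$.

Let $L|k$ be a second regular function field. An {\it open
$G_k$-homomorphism\/} $\Pi_L\to\Pi_K$ is a continuous homomorphism with
open image which commutes with the projections to $G_k$. Call a
$\kb$-embedding $j:\wt K\hra\wt L$ {\it admissible\/} if
$j(K)\subseteq L$. In that case $\Pi_L$ preserves the Galois extension
$j(\wt K)$ of $j(K)$, and
\[
\Phi_j:\Pi_L\to\Pi_K,\qquad g\mapsto j^{-1}\circ g\circ j,
\]
is a $G_k$-homomorphism. It is open, because the fixed field $j^{-1}(L)$
of its image is finite over $K$ by $(*)$.

\begin{thm}[Corry--Pop]\label{main}
Let $K|k$ and $L|k$ be regular function fields over a sub-$p$-adic field.
Every open $G_k$-homomorphism $\Pi_L\to\Pi_K$ equals $\Phi_j$ for exactly
one admissible embedding $j:\wt K\hra\wt L$. Consequently, the natural map
\[
\Hom_k(K,L)\longrightarrow
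\Hom^{\mathrm{open}}_{G_k}(\Pi_L,\Pi_K)/\Delta_K
\]
is bijective, where $\Delta_K$ acts by conjugation.
\end{thm}

The second assertion is the full faithfulness of the functor
$K\mapsto\Pi_K$ of \cite{CP}. It follows from the first by passing to
$\Delta_K$-orbits. Indeed, a $k$-embedding $K\hra L$ extends to an
admissible $j$, its other admissible extensions are the $j\circ\delta$
with $\delta\in\Delta_K$, and
$\Phi_{j\circ\delta}=\delta^{-1}\Phi_j\delta$.

Like Corry and Pop, we take the following case as given. It is our only
anabelian input.

\begin{thmM}[Mochizuki]
Let $k'$ be a sub-$p$-adic field, $L'|k'$ a regular function field, and
$t$ an indeterminate. Every open $G_{k'}$-homomorphism
$\Pi_{L'}\to\Pi_{k'(t)}$ equals $\Phi_j$ for some admissible embedding
$j:\wt{k'(t)}\hra\wt{L'}$.
\end{thmM}

This is the surjectivity in \cite[Theorem~16.5]{M}, for the smooth
pro-variety $\mathrm{Spec}\,L'$ and the hyperbolic pro-curve
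$\mathrm{Spec}\,k'(t)$. It is stated there up to conjugation by
$\Delta_{k'(t)}$, which can be absorbed into $j$ as above.

Let us compare the two proofs. Corry and Pop obtain a map between the
$p$-adic completions of $K^\times$ and $L^\times$, extract from it a
line-preserving map of projective spaces, and lift this to a semilinear
map. They show that the lift is linear, rescale it to a field embedding,
repeat the construction on all finite Galois subextensions of $\wt K|K$,
and check that the limit induces the given homomorphism. We work on
$\wt K$ from the outset, and send $x$ to the unique $X\in\wt L$ such that
$x+a$ and $X+a$ have the same Kummer characters near the identity of
$\Delta_L$, for every $a\in\kb$. This rule involves no choice, so
equivariance and uniqueness are immediate. One comparison of constant
terms shows that it respects the field operations. No completions,
cohomology, divisors, Fundamental Theorem of projective geometry or
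passage to the limit are needed.

The idea of applying Theorem~M to every rational subfield and comparing
the results by Kummer theory is taken from \cite{CP}. The two expressions
for $x-y$ in Claim~2 go back to the classical device of locating a point
as the intersection of two lines \cite[Chapter~II]{A}, used for function
fields by Bogomolov and Tschinkel \cite{BT}; see also \cite{CaP}. The
uniqueness argument in Claim~1 is also of a standard kind; compare
\cite[Lemma~2.3]{L}. No result of these five works is used below.

\section{Proof of Theorem \ref{main}}

Fix an open $G_k$-homomorphism $\Phi:\Pi_L\to\Pi_K$, and let $\Pi_L$ act
on $\wt K$ through $\Phi$. Thus $\Pi_L$ acts on both $\wt K$ and $\wt L$,
and the two actions agree on $\kb$, whose elements we call {\it
constants}. A $\kb$-embedding $j:\wt K\hra\wt L$ is $\Pi_L$-equivariant
if and only if it is admissible and $\Phi_j=\Phi$. So we have two things
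to show:
\begin{enumerate}
\item[i)] There is a $\Pi_L$-equivariant $\kb$-embedding $\wt K\hra\wt L$.
\item[ii)] There is only one.
\end{enumerate}

For $x\in\wt K^\times$ and $X\in\wt L^\times$, write $x\sim X$ if there
is an open subgroup $U$ of $\Delta_L$, fixing $x$ and $X$, such that
\[
\frac{g(x^{1/q})}{x^{1/q}}=\frac{g(X^{1/q})}{X^{1/q}}
\qquad\text{for all $g\in U$ and all powers $q$ of $p$.}
\]
Both sides are roots of unity in $\kb$. They do not depend on the choice
of the $q$-th roots, because $U$ fixes $\kb$. We also put $0\sim0$, and
relate $0$ to nothing else. Clearly $a\sim a$ for every constant $a$. The
relation has the following three properties.

\medskip
a) {\it If $x\sim X$ and $y\sim Y$, then $xy\sim XY$, and $x/y\sim X/Y$
when $y\ne0$. Moreover, $\sigma x\sim\sigma X$ for all $\sigma\in\Pi_L$.}
\smallskip

For products and quotients, intersect the two open subgroups. For the
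last assertion, apply $\sigma$ to the defining equation and replace $U$
by $\sigma U\sigma^{-1}$.

\medskip
b) {\it If $x\sim X$, then $x$ is constant if and only if $X$ is. Hence,
by\/ {\rm a)}, two elements related to the same element differ by a
factor in $\kb^\times$.}
\smallskip

We may assume $x\neq0$. Let $U$ be as in the definition. Since
$\Phi(\Delta_L)=\Phi(\Pi_L)\cap\Delta_K$ is open in $\Delta_K$, so is
$\Phi(U)$. The fixed fields $\wt K^U$ and $\wt L^U$ are therefore both
function fields over $\kb$. If one of $x,X$ is constant, then $U$ fixes
all $p$-power roots of the other, say $z$. By $(*)$, these roots generate
a finite extension of $\kb(z)$. This is impossible if $z$ is
transcendental over $\kb$, so $z$ is constant.

\medskip
c) {\it Let $F$ be a field with $\kb\subseteq F\subseteq\wt K$, closed
under taking $p$-th roots and stable under an open subgroup $H$ of
$\Pi_L$. If $j:F\hra\wt L$ is an $H$-equivariant $\kb$-embedding, then
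$x\sim j(x)$ for all $x\in F$.}
\smallskip

For $x\ne0$, let $U$ be the stabilizer of $x$ in $H\cap\Delta_L$. If
$g\in U$ and $g(x^{1/q})=\zeta x^{1/q}$, then applying $j$ shows that $g$
multiplies the $q$-th root $j(x^{1/q})$ of $j(x)$ by the same $\zeta$.

\bigskip
\noindent
\textbf{Proof of i): } Call $X\in\wt L$ a {\it partner\/} of $x\in\wt K$ if
\[
x+a\sim X+a\qquad\text{for all }a\in\kb.
\]
In the situation of c), $j(x)$ is a partner of $x$, since $j(x+a)=j(x)+a$.

\claim{1} Every element of $\wt K$ has exactly one partner, and distinct
elements have distinct partners.

\proofof{1} A constant is its own partner. Let $t\in\wt K$ be
nonconstant, let $H\subseteq\Pi_L$ be its stabilizer, which is open, and
put $L'=\wt L^H$ and $k'=L'\cap\kb$. Then $k'$ is finite over $k$, hence
sub-$p$-adic, and $L'|k'$ is a regular function field with
$\wt{L'}=\wt L$ and $\Pi_{L'}=H$. Having no proper pro-$p$ Galois
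extension, $\wt K$ contains a maximal pro-$p$ Galois extension $F$ of
$\kb(t)$. As $H$ fixes $k'(t)$, its action on $\wt K$ restricts to a
$G_{k'}$-homomorphism
\[
\Pi_{L'}=H\longrightarrow\Gal(F|k'(t))=\Pi_{k'(t)}.
\]
This homomorphism is open: $\wt K^H$ is finite over $K$ because $\Phi$ is
open, so $F^H$ is finite over $k'(t)$ by $(*)$. Theorem~M now provides an
$H$-equivariant $\kb$-embedding $j:F\hra\wt L$, and $j(t)$ is a partner
of $t$ by c).

Next let $X$ and $X'$ be partners of $x$. If $x$ is constant, then taking
$a=-x$ gives $X=x=X'$. Otherwise b) shows that $X$ is nonconstant, and
that $X'=cX$ and $X'+1=d(X+1)$ for some constants $c,d$. Then
$cX+1=dX+d$, so $c=d=1$ and $X'=X$. Since b) is symmetric in the two
fields, the same argument shows that two elements with a common partner
are equal.~$\Box$

\medskip
Let $\iota(x)$ denote the partner of $x$. The map $\iota:\wt K\to\wt L$
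is injective, fixes the constants, and satisfies
\begin{equation}\tag{$\dagger$}
\iota(ax+b)=a\,\iota(x)+b,\qquad \iota(\sigma x)=\sigma\iota(x)
\qquad(a,b\in\kb,\ \sigma\in\Pi_L).
\end{equation}
To see this, apply a) to the identities
$ax+b+c=a\big(x+(b+c)/a\big)$ and $\sigma x+c=\sigma(x+\sigma^{-1}c)$,
where $c\in\kb$ and we may assume $a\ne0$.

In the next two claims, $x,y\in\wt K$ are arbitrary, $X=\iota(x)$ and
$Y=\iota(y)$.

\claim{2} $x-y\sim X-Y$.

\proofof{2} If $Y$ is constant, then $y=Y$, and the claim holds because
$X$ is a partner of $x$. If $X=aY+b$ with $a,b\in\kb$, then $x=ay+b$ by
$(\dagger)$ and injectivity, so $x-y=(a-1)y+b$ has partner $X-Y$.

In the remaining case $1,X,Y$ are linearly independent over $\kb$, and
$x,y$ are nonconstant. For $a\in\{0,1\}$ put $z_a=(x+a)/(y+a)$. Both
$\iota(z_a)$ and $(X+a)/(Y+a)$ are related to $z_a$, so b) gives
$\iota(z_a)=c_a(X+a)/(Y+a)$ for some constant $c_a$. Hence, by a),
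\begin{equation}\tag{$\ddagger$}
\begin{aligned}
x-y=(y+a)(z_a-1)\ &\sim\ (Y+a)\big(\iota(z_a)-1\big)\\
&=\ c_a(X+a)-(Y+a).
\end{aligned}
\end{equation}
The left side does not depend on $a$. By b), there is thus a constant $d$
with
\[
c_1(X+1)-(Y+1)=d\,(c_0X-Y).
\]
Comparing constant terms gives $c_1=1$, and then $(\ddagger)$ for $a=1$
is the claim.~$\Box$

\claim{3} $\iota(x-y)=X-Y$, and $\iota(x/y)=X/Y$ if $y\ne0$.

\proofof{3} For every $a\in\kb$, Claim~2 together with $(\dagger)$ and a)
gives
\begin{align*}
(x-y)+a=(x+a)-y\ &\sim\ (X+a)-Y=(X-Y)+a,\\[2pt]
\frac xy+a=\frac{x-(-ay)}{y}\ &\sim\ \frac{X-(-aY)}{Y}=\frac XY+a.
\end{align*}
So $X-Y$ is the partner of $x-y$, and $X/Y$ is that of $x/y$.~$\Box$

\medskip
By Claim~3, $\iota$ is a $\kb$-embedding of fields, and by $(\dagger)$ it
is $\Pi_L$-equivariant. This proves i).

\bigskip
\noindent
\textbf{Proof of ii): } Let $j:\wt K\hra\wt L$ be any $\Pi_L$-equivariant
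$\kb$-embedding. By c) with $F=\wt K$, the element $j(x)$ is a partner of
$x$ for every $x\in\wt K$. Hence $j=\iota$, and Theorem~\ref{main} is
proved.~$\Box$

\begin{thebibliography}{CaP}

\bibitem[A]{A} E.~Artin, {\it Geometric Algebra}, Interscience, New York,
1957.

\bibitem[BT]{BT} F.~Bogomolov and Yu.~Tschinkel, {\it Milnor $K_2$ and
field homomorphisms}, arXiv:0902.4875.

\bibitem[CaP]{CaP} A.~Cadoret and A.~Pirutka, {\it Reconstructing function
fields from Milnor K-theory}, arXiv:1808.04944.

\bibitem[CP]{CP} S.~Corry and F.~Pop, {\it The pro-$p$ Hom-form of the
birational anabelian conjecture}, J. reine angew. Math. {\bf 628} (2009),
121--127; arXiv:math/0610268.

\bibitem[G]{G} A.~Grothendieck, {\it Brief an G.~Faltings}, in: Geometric
Galois Actions~1, London Math. Soc. Lecture Note Ser. {\bf 242},
Cambridge Univ. Press, 1997, 49--58.

\bibitem[L]{L} M.~L\"udtke, {\it A birational anabelian reconstruction
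theorem for curves over algebraically closed fields in arbitrary
characteristic}, arXiv:1706.01713.

\bibitem[M]{M} S.~Mochizuki, {\it The local pro-$p$ anabelian geometry of
curves}, Invent. Math. {\bf 138} (1999), 319--423.

\bibitem[P]{P} F.~Pop, {\it Pro-$\ell$ birational anabelian geometry over
algebraically closed fields~I}, arXiv:math/0307076.

\end{thebibliography}

\end{document}
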